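\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\fin}{\hfill$\Box$\medskip}
\newcommand{\dem}{\noindent{\bf Proof.\ }}

\title{On the leftmost zeros of the partial sums of the Riemann zeta function, beyond all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
The infimum $\varphi_n$ of the real parts of the zeros of $\sum_{m\le n}m^{-s}$ has a complete asymptotic expansion, beginning with $-(n-\frac32)\log 2$. We also measure its distance from the bound given by the triangle inequality: asymptotically for almost all $n$, and on a logarithmic scale for all $n$.
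\end{center}

\section{The main theorem and the plan of its proof}

For $n\ge2$ and $s=\sigma+i\tau$, write
$$\zeta_n(s)=\sum_{m=1}^n m^{-s},\qquad \varphi_n=\inf\{\sigma\mid\zeta_n(s)=0\},$$
and let $\rho_n$ be the unique real solution of $n^{-\sigma}=\sum_{m<n}m^{-\sigma}$. By the triangle inequality,
$$\delta_n:=\varphi_n-\rho_n\ge0 .$$
Let $P(n)$ be the largest prime factor of $n$. For composite $n$, let $n'$ be the largest integer less than $n$ with $P(n')=P(n)$, and let $K(n)$ be the least $k<n$ for which there are integers $a_{n-k},\dots,a_n$ such that
\begin{equation}\label{odd}
\prod_{n-k\le m\le n}m^{a_m}=1,\qquad \sum_{n-k\le m\le n}a_m=0,\qquad a_n\ \text{is odd}.
\end{equation}
(If $n=bc$, the identity $n\cdot1\cdot b^{-1}c^{-1}=1$ shows that $K(n)$ exists.)

\begin{theo}\label{main}
(i) For all sufficiently large $n$,
$$0\le\delta_n\le\exp\Bigl(-10^{-5}\,\frac{\log n\,(\log\log n)^2}{(\log\log\log n)^3}\Bigr).$$
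Consequently there are constants $c_1=\frac{25}{12}\log2-3\log^22,\ c_2,\ c_3,\dots$ such that, for every $N\ge1$,
\begin{equation}\label{expansion}
\varphi_n=-n\log2+\frac32\log2+\sum_{1\le j<N}\frac{c_j}{n^j}+O_N(n^{-N}).
\end{equation}

(ii) For large composite $n$ we have $\delta_n>0$, and as $n\to\infty$ through composite values,
$$\log\delta_n\sim(n\log2)\,\log\Bigl(1-\frac{K(n)}n\Bigr).$$

(iii) As $n\to\infty$ through a set of natural density $1$,
$$\delta_n\sim n\,(n'/n)^{n\log2}.$$

(iv) For infinitely many $n$,
$$\delta_n\ge\exp\Bigl(-\exp\bigl((\sqrt2+o(1))\sqrt{\log n\log\log n}\,\bigr)\Bigr).$$
\end{theo}

Borwein, Fee, Ferguson and van der Waall \cite[Theorem 4.10]{BFFW} proved that $\delta_n=0$ when $n$ is prime. For general $n$, Balazard and Vel\'asquez Casta\~n\'on \cite{BV} proved that $\varphi_n\sim-n\log2$. The sharpest later estimate known to us is that of Mora \cite{Mora}:
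$$\varphi_n=-\frac{\log2}{\log\frac{n-1}{n-2}}+\Delta_n,\qquad\limsup_{n\to\infty}|\Delta_n|\le\log2 .$$
This leaves even the constant term of \eqref{expansion} undetermined. Our theorem gives $\Delta_n=O(1/n)$.

By a \emph{character} we mean a completely multiplicative function of modulus $1$, that is, a character of the group $\mathbb Q_+^*$. Throughout, $n$ is large and
$$L=\log n,\qquad \ell=\log\log n,\qquad r=-\rho_n,\qquad \omega_m=(m/n)^r .$$
The analytic part of the proof is contained in the next proposition.

\begin{prop}\label{analytic}
(i) The number $\rho_n$ has an expansion of the form \eqref{expansion}, with the stated value of $c_1$.

(ii) If $\chi$ is a character such that $\cE:=\sum_{m<n}\omega_m|\chi(m)+\chi(n)|\le n^{-2}$, then $\delta_n\le(\frac12+o(1))\,n\cE$.

(iii) If $\delta_n\le1$, there is a character $\chi$ such that
$$\sum_{m<n}\omega_m|\chi(m)+\chi(n)|^2\le(4+o(1))\,\delta_n/n .$$
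\end{prop}

To prove it, put $F(z)=\sum_{m<n}(m/n)^z$, so that $F(r)=1$. By dominated convergence,
$$F(n\lambda)=\sum_{1\le j<n}(1-j/n)^{n\lambda}\longrightarrow\frac1{e^\lambda-1}$$
locally uniformly for $\Re\lambda>0$. The derivatives converge too. Hence $r\sim n\log2$ and
\begin{equation}\label{linear}
1-F(z)=(2+o(1))\,\frac{z-r}n\qquad\text{uniformly for }|z-r|\le1 .
\end{equation}
Since $r\ge n/2$, we also have
\begin{equation}\label{geom}
\omega_j\le e^{-(m-j)/2}\omega_m\quad(j\le m\le n),\qquad\sum_{j\le m}\omega_j\le3\omega_m .
\end{equation}

Part \textit{(i)} is known from work on the Erd\H os--Moser equation; see Gallot, Moree and Zudilin \cite[Theorem 1, \S2 and \S5.2]{GMZ}, where the first coefficients are computed. We recall why the expansion exists to all orders. Taylor's formula for the terms $j\le n^{1/3}$, and the bound $e^{-\lambda j}$ for the others, give
$$F(n\lambda)=\sum_{0\le i\le N}g_i(\lambda)n^{-i}+O_N(n^{-N-1})\qquad(\tfrac12\le\lambda\le1),$$
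with $g_i$ analytic and $g_0(\lambda)=1/(e^\lambda-1)$. As $g_0'(\log2)=-2$, the equation $\sum_{i\le N}g_i(\lambda)u^i=1$ has an analytic solution $\lambda(u)$ with $\lambda(0)=\log2$, and $r/n=\lambda(1/n)+O_N(n^{-N-1})$.

For \textit{(ii)} we use, as in \cite{BV}, the following case of Bohr's equivalence theorem (see \cite[Theorem 8.16]{Apostol} and \cite[\S1]{BV}).
\begin{quote}
\textit{If $\chi$ is a character, then $\zeta_n(s)$ and $\zeta_{n,\chi}(s)=\sum_{m\le n}\chi(m)m^{-s}$ map each open vertical strip onto the same set.}
\end{quote}
Thus every zero of $\zeta_{n,\chi}$ has real part at least $\varphi_n$. Now
$$\overline{\chi(n)}\,n^{-z}\zeta_{n,\chi}(-z)=1-F(z)+\sum_{m<n}\bigl(1+\chi(m)\overline{\chi(n)}\bigr)(m/n)^z .$$
If $\cE=0$, this vanishes at $z=r$. Otherwise fix $0<\eta<\frac12$ and put $R=(\frac12+\eta)n\cE\le1/n$. On the circle $|z-r|=R$ the last sum has modulus at most $n^R\cE=(1+o(1))\cE$, whereas $|1-F(z)|=(1+2\eta+o(1))\cE$ by \eqref{linear}. Rouch\'e's theorem gives a zero inside the circle, so $\delta_n\le R$. This proves \textit{(ii)}.

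For \textit{(iii)}, let $\zeta_n(-x+i\tau)=0$ and $\chi(m)=m^{-i\tau}$. Then $x\le r$ and $\sum_{m<n}(m/n)^x\chi(m)\overline{\chi(n)}=-1$, whence
$$\sum_{m<n}\omega_m|\chi(m)+\chi(n)|^2\le\sum_{m<n}(m/n)^x|\chi(m)+\chi(n)|^2=2F(x)-2 .$$
Let $x$ tend to $r-\delta_n$. The compactness of the group of characters and \eqref{linear} finish the proof.

\medskip

We therefore need characters with $\chi(m)=-\chi(n)$ on as long a block $n-k\le m<n$ as possible. This idea comes from \cite{BV}, where Siegel's theorem produces real characters for each fixed $k$. Proposition \ref{analytic} accepts complex characters, so multiplicative independence of the block is enough. Sections \ref{s2}, \ref{s3} and \ref{s4} establish the following.

\begin{prop}\label{indep}
For all sufficiently large $n$, the integers $n-k,\dots,n$ are multiplicatively independent, where
\begin{equation}\label{k}
k=\bigl\lfloor10^{-4}L\,\ell^2/(\log\ell)^3\bigr\rfloor .
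\end{equation}
\end{prop}

The best earlier range we know of is $k\le cL\ell/\log\ell$, due to Turk \cite{Turk} (see also \cite{ET}); it would suffice for \eqref{expansion}. Like \cite{RST} and \cite{Turk}, we combine a factorization device of Erd\H os with linear forms in logarithms. The gain of nearly a factor $\log\log n$ comes from weighting the integers by their exponents in a supposed relation, which brings out a configuration that can be sieved.

Parts \textit{(i)}, \textit{(ii)} and \textit{(iv)} of the theorem are deduced in \S\ref{s5}, and part \textit{(iii)} is proved in \S\ref{s6}. The function $K(n)$ is a relative of the Erd\H os--Graham--Selfridge function, which concerns square products. That function was compared with $P(n)$ by Granville and Selfridge \cite{GS} and by Bui, Pratt and Zaharescu \cite{BPZ}, and their results suggested part \textit{(iii)}.

One question is left open. The bounds in \textit{(i)} and \textit{(iv)} do not match, so we do not obtain the maximal order of $\delta_n$. By \textit{(ii)}, finding it on a logarithmic scale is equivalent to finding the minimal order of $K(n)$.

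\section{Neighbouring integers with few prime factors}\label{s2}

The only result from transcendence theory that we need is a case of Matveev's theorem \cite[Corollary 2.3]{Matveev}.
\begin{quote}
\textit{Let $\gamma_1,\dots,\gamma_d$ be positive rationals, the numerator and denominator of $\gamma_i$ being at most $e^{A_i}$, where $A_i\ge1$. Let $b_i$ be integers with $|b_i|\le D$. If $\Gamma=\prod\gamma_i^{b_i}\ne1$, then $\log|\Gamma-1|\ge-C_0^dA_1\cdots A_d\log(eD)$, with $C_0$ an absolute constant.}
\end{quote}

\begin{prop}\label{baker}
Let $3\le k\le\sqrt n$, $t\ge1$ and $W\ge1$. Suppose that each of two distinct integers of $[n-k,n]$ is the product of an integer at most $e^W$ and of powers of at most $t$ primes not exceeding $k$. Then, with $C_1$ absolute,
$$L\le(C_1\log k)^{2t}\,W\ell .$$
\end{prop}
\dem
The quotient $\Gamma$ of the two integers satisfies $0<|\Gamma-1|\le2n^{-1/2}$. It is the product of a rational with numerator and denominator at most $e^W$ and of powers of at most $2t$ primes $p\le k$. The exponents are at most $2L$ in modulus. Matveev's theorem gives the result.\fin

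\section{Differences with a large prime factor}\label{s3}

In this section $k$ is given by \eqref{k}, $I=\{n-k,\dots,n\}$, and
\begin{equation}\label{t}
t=\lfloor\ell/(5\log\ell)\rfloor .
\end{equation}
Note that $\log k\sim\ell$.

\begin{prop}\label{sieve}
Let $\cB\subset I$ with $|\cB|\le3k/L$. For $j\in I\setminus\cB$, let $d(j)$ be the number of $i\in\cB$ such that $i-j$ has a prime factor greater than $L/100$. Then $d(j)>t$ for at most $6k\ell^{-4}$ values of $j$.
\end{prop}
\dem
Put $\kappa=\lceil4\log\ell\rceil$ and $z=k^{1/(4\kappa)}$, so that $\kappa<t$ and $\ell^2<z<L/100$. If $i-j$ has a prime factor greater than $L/100$, its cofactor has modulus at most $100k/L\le\ell^2$. So $i-j$ has no prime factor in $(\ell^2,z]$.

Fix $\kappa$ distinct elements of $\cB$, and let $N$ be the number of $j$ for which all of them are counted by $d(j)$. Let $\cP$ be the set of primes in $(\ell^2,z]$ modulo which these elements are distinct. The integers $j$ in question avoid $\kappa$ classes modulo each $p\in\cP$. The large sieve \cite{Montgomery} gives, for any $Q\ge1$,
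$$N\le\frac{k+1+Q^2}{\sum_{q\le Q}g(q)},\qquad g(q)=\prod_{p\mid q}\frac\kappa{p-\kappa},$$
where $q$ runs over the squarefree products of primes of $\cP$. We take $Q=\sqrt k$.

The sum of $g(q)$ over all such products is $G=\prod_{p\in\cP}(1-\kappa/p)^{-1}$. Under the probability $g(q)/G$, the mean of $\log q$ is
$$\kappa\sum_{p\in\cP}\frac{\log p}p\le\kappa\log z=\tfrac12\log Q .$$
By Markov's inequality $\sum_{q\le Q}g(q)\ge G/2$, so $N\le6k/G$. At most $\kappa^2\log k$ primes of $(\ell^2,z]$ lie outside $\cP$, and the sum of their reciprocals is $o(1)$. Mertens' theorem now gives
$$G^{-1/\kappa}\le\exp\Bigl(-\sum_{p\in\cP}\frac1p\Bigr)=(1+o(1))\frac{2\log\ell}{\log z}\le\frac{33(\log\ell)^2}\ell .$$
Summing over the choices of the $\kappa$ elements, we find that the number of $j$ with $d(j)>t$ is at most
$$\binom{|\cB|}\kappa\binom t\kappa^{-1}6k\Bigl(\frac{33(\log\ell)^2}\ell\Bigr)^\kappa\le6k\Bigl(\frac{33e|\cB|(\log\ell)^2}{t\ell}\Bigr)^\kappa .$$
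The last fraction is at most $495e\cdot10^{-4}+o(1)<1/e$, and $e^{-\kappa}\le\ell^{-4}$.\fin

\section{Multiplicative independence of consecutive integers}\label{s4}

For the moment let $1\le k<n$ be arbitrary. Consider a relation $\prod_{m\in S}m^{a_m}=1$, where $S\subset\{n-k,\dots,n\}$ is nonempty and the $a_m$ are nonzero integers. For each prime $p$ dividing an element of $S$, choose an element of $S$ with maximal $p$-adic valuation, and say that $p$ \emph{belongs} to it. Write $m=u_mv_m$, where $v_m$ is the largest divisor of $m$ composed of primes belonging to $m$. Parts \textit{(i)} and \textit{(ii)} below are Erd\H os's classical argument.

\begin{prop}\label{erdos}
(i) Every prime dividing an element of $S$ is at most $k$, and every $u_m$ divides $\operatorname{lcm}(1,\dots,k)$.

(ii) We have $\sum_{m\in S}\log u_m\le k\log k$.

(iii) If $p$ belongs to $j$, then $|a_j|\ord_pj\le\sum_{m\in S}|a_m|\ord_pu_m$.

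(iv) For $j\in S$, we have $|a_j|\log v_j\le(\log k)\sum_{m\in S}|a_m|$.
\end{prop}
\dem
\textit{(i)} A prime dividing one element of $S$ divides another, hence divides their difference. If $p$ belongs to $j$ and $m\ne j$, then $\ord_pu_m=\ord_pm\le\ord_p(m-j)$.

\textit{(ii)} If $p$ belongs to $j$, the last inequality gives
$$\sum_{m\in S}\ord_pu_m\le\ord_p\bigl((n-j)!\,(j-n+k)!\bigr)\le\ord_pk! .$$

\textit{(iii)} This follows from $\sum_ma_m\ord_pm=0$.

\textit{(iv)} Multiply \textit{(iii)} by $\log p$ and sum over the primes belonging to $j$. The right side becomes $\sum_{m\ne j}|a_m|\log\gcd(u_m,v_j)$, and each of these gcd's divides $m-j$.\fin

We now prove Proposition \ref{indep}. Let $k$ and $t$ be given by \eqref{k} and \eqref{t}, and suppose that there is a relation as above. Give $S$ the probability measure $\alpha$ with weights $\alpha_m=|a_m|/\sum_{j}|a_j|$, and put
$$\cB=\{m\in S\mid u_m>v_m\},\qquad\cC=S\setminus\cB .$$
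Since $\log m\ge L-1$ on $S$, parts \textit{(ii)} and \textit{(iv)} of Proposition \ref{erdos} give
\begin{equation}\label{weights}
|\cB|\le\ell^3,\qquad\alpha_j\le\frac{3\ell}L\quad(j\in\cC),\qquad\sum_{m\in\cC}\alpha_m\log u_m\le\ell^4 .
\end{equation}

\emph{First step: $\cB$ is small and $\cC$ is heavy.} For $i\in\cB$, let $u_i^*$ be the largest divisor of $u_i$ coprime to all the other elements of $\cB$. The primes that $i$ shares with those elements divide their differences from $i$, so there are $O(|\cB|\log k)$ of them. Each prime power dividing $u_i$ is at most $k$. Therefore
$$\log u_i^*\ge\log u_i-O(\ell^5)\ge(\tfrac12-o(1))L .$$
The $u_i^*$ are pairwise coprime and divide $\operatorname{lcm}(1,\dots,k)=e^{(1+o(1))k}$. Hence
\begin{equation}\label{Bsmall}
|\cB|\le3k/L .
\end{equation}
If $p\mid u_i^*$, the relation gives $\alpha_i\ord_pi\le\sum_{j\in\cC}\alpha_j\ord_pj$. Multiply by $\log p$ and sum over all such pairs $(i,p)$, in which no prime occurs twice. We obtain $(\frac12-o(1))L\,\alpha(\cB)\le L\,\alpha(\cC)$, and so
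\begin{equation}\label{Cheavy}
\alpha(\cC)\ge\tfrac13-o(1).
\end{equation}

\emph{Second step: the primes not shared with $\cB$ contribute little.} For $j\in\cC$, let $v_j^*$ be the largest divisor of $v_j$ coprime to all the elements of $\cB$, and put $w_j=u_jv_j^*$. If $p\mid v_j^*$, only elements of $\cC$ contribute to the right side of Proposition \ref{erdos}\textit{(iii)}. Multiplying by $\log p$ and summing, we get $\sum_{j\in\cC}\alpha_j\log v_j^*\le\sum_{m\in\cC}\alpha_m\log u_m$. By \eqref{weights},
\begin{equation}\label{wsmall}
\sum_{j\in\cC}\alpha_j\log w_j\le2\ell^4 .
\end{equation}

\emph{Third step: two integers with few essential primes.} We remove three sets from $\cC$.
\begin{itemize}
\item The $j$ with $\log w_j>\ell^5$. Their measure is $o(1)$, by \eqref{wsmall}.
\item The $j$ to which some prime $p\le L/100$ belongs. Their measure is at most $\pi(L/100)\cdot3\ell/L=0.03+o(1)$.
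\item The $j$ with $d(j)>t$. By \eqref{Bsmall} and Proposition \ref{sieve}, their measure is at most $6k\ell^{-4}\cdot3\ell/L=o(1)$.
\end{itemize}
By \eqref{Cheavy}, what remains has measure at least $\frac14$. By \eqref{weights}, it has at least two elements.

Let $j$ be one of them. Each prime factor of $j/w_j$ lies in $(L/100,k]$ and divides $i-j$ for some $i\in\cB$. Two such primes cannot divide the same difference, because $(L/100)^2>k$. So $j/w_j$ has at most $d(j)\le t$ distinct prime factors. Proposition \ref{baker}, with $W=\ell^5$, gives
$$L\le(C_1\log k)^{2t}\ell^6=L^{2/5+o(1)} .$$
This is false for large $n$, and Proposition \ref{indep} is proved.\fin

\section{Characters and consecutive integers}\label{s5}

In this section $n$ is composite and $K=K(n)$. Proposition \ref{indep} gives
\begin{equation}\label{Klarge}
K\ge10^{-4}L\,\ell^2/(\log\ell)^3 .
\end{equation}
To a positive integer $m$ we attach the vector
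$$[m]=(1,\ord_2m,\ord_3m,\ord_5m,\dots).$$
The two equalities in \eqref{odd} then read $\sum a_m[m]=0$.

\begin{prop}\label{dual}
(i) There is a character $\chi$ with $\chi(m)=-\chi(n)$ for $n-K<m<n$.

(ii) There is a relation \eqref{odd} with $k=K$ and $\log\sum|a_m|=o(K)$.
\end{prop}
\dem
\textit{(i)} If $\prod_{n-K<m<n}(m/n)^{a_m}=1$, then $\sum a_m$ is even, by the minimality of $K$. Sending each of these fractions $m/n$ to $-1$ therefore defines a character of the group they generate. It extends to $\mathbb Q_+^*$, since the circle is a divisible group.

\textit{(ii)} Let $\mathbb Z_{(2)}$ be the ring of rationals with odd denominator. The vector $[n]$ lies in the $\mathbb Z_{(2)}$-module generated by the $[m]$ with $n-K\le m<n$. This module is free, and by Nakayama's lemma some of these generators form a basis. Thus $[n]=\sum_{m\in T}\lambda_m[m]$, with linearly independent vectors $[m]$ and nonzero $\lambda_m\in\mathbb Z_{(2)}$.

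Put $f=|T|$. The coordinates of each vector are nonnegative with sum at most $2L$. By Cramer's rule, $\lambda_m=D_m/D$ with integers $D_m,D$ of modulus at most $(2L)^f$. The least common denominator of the $\lambda_m$ is odd and divides $D$. Clearing it gives a relation \eqref{odd} supported on $S=T\cup\{n\}$, with $|a_m|\le(2L)^f$. It remains to show that $f\ell=o(K)$.

Suppose instead that $f\ell\ge\eta K$ for a fixed $\eta>0$ and infinitely many $n$. Implied constants may depend on $\eta$. Linear independence and Proposition \ref{erdos}\textit{(i)} give $f\le\pi(K)+1$, whence $\log K\ll\ell$. Since $K\ge L$, we also have $\pi(K)\ll K/\ell\ll f$ and $f\to\infty$. On average over $m\in S$, the number of primes belonging to $m$ is thus $O(1)$, and $\log u_m$ is at most $K(\log K)/f\ll\ell^2$. For at least half of the elements of $S$, both quantities are at most four times their average. Proposition \ref{baker} now gives $L\le\ell^{O(1)}$, a contradiction.\fin

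We can now prove part \textit{(i)} of Theorem \ref{main}. By \eqref{geom} and \eqref{Klarge}, the character of Proposition \ref{dual}\textit{(i)} has $\cE\le6\omega_{n-K}\le6e^{-K/2}\le n^{-2}$. Proposition \ref{analytic}\textit{(ii)} yields
\begin{equation}\label{upper}
\delta_n\le4n\,\omega_{n-K}\le4n\,e^{-K/2}.
\end{equation}
With \eqref{Klarge}, this is the stated bound for composite $n$. For prime $n$ we have recalled that $\delta_n=0$. The bound is $O_N(n^{-N})$ for every $N$, so \eqref{expansion} follows from Proposition \ref{analytic}\textit{(i)}.

For part \textit{(ii)}, take the character of Proposition \ref{analytic}\textit{(iii)} and the relation of Proposition \ref{dual}\textit{(ii)}. Put $\theta_m=-\chi(m)/\chi(n)$. By \eqref{odd}, $\prod_{n-K\le m<n}\theta_m^{a_m}=-1$. Hence
$$2\le\sum_{n-K\le m<n}|a_m|\,|\theta_m-1|\le e^{o(K)}\Bigl(\frac{5\delta_n}{n\,\omega_{n-K}}\Bigr)^{1/2}.$$
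In particular $\delta_n>0$. Together with \eqref{upper} and $L=o(K)$, this gives
$$\log\delta_n=\log\omega_{n-K}+o(K).$$
Part \textit{(ii)} follows, since $\log\omega_{n-K}=r\log(1-K/n)\le-K/2$ and $r\sim n\log2$.

For part \textit{(iv)} we use the pigeonhole construction of equal products from \cite{ET}. An integer is \emph{$y$-smooth} if it is positive and has no prime factor greater than $y$. Let $X$ be large and $y=\exp\sqrt{\frac12\log X\log\log X}$. By \cite{CEP}, there are $Xy^{-1+o(1)}$ $y$-smooth integers up to $X$, and hence in $(X/y^2,X]$. Some $M=\lceil y\log X\rceil$ of the latter lie in an interval of length $y^{2+o(1)}$. The subset sums of their vectors take at most
$$(2M\log X+1)^{\pi(y)+1}=e^{O(y)}<2^M$$
values, so two of these sums coincide. This gives a nontrivial relation $\sum\pm[m]=0$. The largest integer $n$ occurring in it is $y$-smooth and exceeds $X/y^2$. So it is composite, $\log n\sim\log X$ and $K(n)\le y^{2+o(1)}$. Part \textit{(ii)} gives $-\log\delta_n\le y^{2+o(1)}$, which is part \textit{(iv)}.

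\section{Integers with the same largest prime factor}\label{s6}

It remains to prove part \textit{(iii)}. We use the following consequence of a theorem of Matom\"aki and Radziwi\l\l\ \cite[Corollary 6]{MR}.
\begin{quote}
\textit{Let $u>0$ be fixed and let $\psi(x)\to\infty$. For all integers $x$ outside a set of density zero, the interval $[x,x+\psi(x)]$ contains an $x^{1/u}$-smooth integer.}
\end{quote}
Fix $0<\eps<\frac1{10}$, let $X\to\infty$, and put $y=X^{\eps/9}$ and $h=\lfloor\log\log X\rfloor$. Call an integer $m\le2X$ \emph{regular} if, with $P=P(m)$:
\begin{itemize}
\item[(a)] $m>hX^{1-\eps}$ and $X^\eps<P\le X^{1-\eps}$;
\item[(b)] every prime factor of $m/P$ is at most $P/(2h)$;
\item[(c)] for each prime $p>y$ dividing $m$, both $[m/p-h,m/p)$ and $(m/p,m/p+h]$ contain a $y$-smooth integer;
\item[(d)] none of the integers $m-jP$, $1\le j\le h$, has a prime factor in $(P,2hP]$.
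\end{itemize}

By the theorems of Dickman and Mertens, (a) fails for $O(\eps X)$ integers, with an absolute implied constant. Among the others, the number for which (b) or (d) fails is
$$\ll h\sum_{X^\eps<P\le X^{1-\eps}}\ \sum_{P/(2h)<p\le2hP}\frac X{Pp}\ll_\eps\frac{Xh\log h}{\log X}=o(X),$$
where $P$ and $p$ run over primes. Next, apply the quoted result with $u=10/\eps$ and $\psi(x)=\frac12\log\log x$. Uniformly for $X^\eps\le Y\le2X$, there are $o(Y)$ integers $q\le Y$ for which $[q-h,q)$ or $(q,q+h]$ contains no $y$-smooth integer. So the number of integers satisfying (a) but not (c) is $o\bigl(\sum_{y<p\le X^{1-\eps}}X/p\bigr)=o(X)$.

Regular integers are composite. Let $\cA$ be the set of $n\in(X,2X]$ such that $n$ and $n'$ are both regular. As $n\mapsto n'$ is injective, $\cA$ contains all but $O(\eps X)$ of the integers of $(X,2X]$. For $n\in\cA$ and $P=P(n)$, condition (b) shows that $P$ divides each of $n,n'$ exactly once, and (c) with $p=P$ shows that
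\begin{equation}\label{gap}
n-n'=jP\qquad\text{with }1\le j\le h .
\end{equation}

\begin{prop}\label{inner}
For all but $o(X)$ elements $n$ of $\cA$, there are integers $a_m$ such that
\begin{equation}\label{innerrel}
[n]-[n']=\sum_{n'+y\le m<n}a_m[m],\qquad\sum|a_m|\le X .
\end{equation}
\end{prop}
\dem
Implied constants may depend on $\eps$. Let $n\in\cA$ and $P=P(n)$. For each prime $p\mid nn'$ with $y<p<P$, condition (c) provides an integer $m_p$, equal to $p$ times a $y$-smooth integer, in $[n-hp,n-p]$ or in $[n'+p,n'+hp]$. Since $hp\le P/2$ by (b), we have $n'+y\le m_p<n$. Put
$$V_n=[n]-[n']-\sum_{p\mid nn',\ y<p<P}\ord_p(n/n')\,[m_p].$$
The absolute values of the coefficients on the right have sum $O(1)$. The coordinates of $V_n$ at primes greater than $y$ vanish, and the other $\pi(y)+1$ coordinates are $O(\log X)$.

Define a strict partial order on $\cA$ by
$$\nu\prec n\quad\Longleftrightarrow\quad\nu<n\ \text{ and }\ \nu'\ge n'+y .$$
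Consider a chain $n_1\prec\dots\prec n_M$ with $M=\lceil y^2\rceil$. The subset sums of the $V_{n_i}$ take at most $(O(M\log X))^{\pi(y)+1}<2^M$ values. So some $V_{n_i}$ is a combination of the preceding ones with coefficients $0,\pm1$. All the integers used to form those preceding vectors lie in $[n_i'+y,n_i)$. Therefore $n_i$ satisfies \eqref{innerrel}, with $\sum|a_m|\ll M$.

The set of $n\in\cA$ for which \eqref{innerrel} is impossible thus contains no chain of length $M$. Sorting its elements by the length of the longest chain in this set that ends at them, we split it into fewer than $M$ antichains. It is enough to show that an antichain has $O(h^2X/y^3)$ elements.

Put $H=y^3$. Call a pair $\nu<n$ of elements of $\cA$ \emph{close} if $n-\nu\le H$ and $|n'-\nu'|\le H$. For such a pair, write $n-n'=jP$ and $\nu-\nu'=j_1P_1$ as in \eqref{gap}. Then $|jP-j_1P_1|\le2H$, and $P\ne P_1$ because $H<X^\eps$. Once $j$, $j_1$, $n-\nu$ and $P$ are chosen, there are $O(H)$ choices for $P_1$, and then $n$ is determined modulo $PP_1$. The number $Z$ of close pairs therefore satisfies
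$$Z\ll h^2H^2\sum_{X^\eps<P\le X^{1-\eps}}\Bigl(\frac{X^{1-\eps}}P+1\Bigr)\ll h^2H^2X^{1-\eps}=\frac{h^2X}{y^3}.$$
Finally, let $n_1<\dots<n_N$ be an antichain. Then $n'_{i+1}-n'_i>-y$ for each $i<N$, so
$$\sum_{i<N}\bigl(n_{i+1}-n_i+|n'_{i+1}-n'_i|\bigr)\le3X+2Ny .$$
A pair $n_i,n_{i+1}$ that is not close contributes more than $H$ to this sum. Hence $N-1\le Z+3X/y^3+2N/y^2$, and $N\ll h^2X/y^3$.\fin

Now let $n\in\cA$ satisfy \eqref{innerrel}, with $P$ and $j$ as in \eqref{gap}. We bound $\delta_n$ from both sides.

\emph{Upper bound.} The interval $J=(n'-P,n]$ has length at most $2hP$. For $0<i<j$, the definition of $n'$ shows that $p_i=P(n-iP)$ exceeds $P$. By (d) it exceeds $2hP$, so it divides no integer of $J$ other than $n-iP$. Set $\chi(P)=-1$, and $\chi(p)=1$ at the primes other than $P$ and the $p_i$. Then choose each $\chi(p_i)$ on the unit circle so that $\chi(n-iP)=1$. We get $\chi(n)=\chi(n')=-1$, and $\chi=1$ on the rest of $J$. By \eqref{geom},
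$$\cE\le(2+6e^{-P/2})\,\omega_{n'},\qquad\omega_{n'}\le e^{-P/2}.$$
Proposition \ref{analytic}\textit{(ii)} applies and gives $\delta_n\le(1+o(1))\,n\omega_{n'}$.

\emph{Lower bound.} Let $\chi$ now be the character of Proposition \ref{analytic}\textit{(iii)}, and put $\theta_m=-\chi(m)/\chi(n)$. For $n'+y\le m<n$, the upper bound just obtained and \eqref{geom} give
$$|\theta_m-1|^2\le5\omega_{n'}/\omega_m\le5e^{-y/2}.$$
In \eqref{innerrel} we have $\sum a_m=0$, so
$$\chi(n)/\chi(n')=\prod_m\theta_m^{a_m}=1+O(Xe^{-y/4})=1+o(1).$$
Thus $|\chi(n')+\chi(n)|^2=4+o(1)$. Keeping only the term $m=n'$ in Proposition \ref{analytic}\textit{(iii)}, we get $\delta_n\ge(1+o(1))\,n\omega_{n'}$.

Since $r=n\log2+O(1)$ and $n'\sim n$, we have $\omega_{n'}\sim(n'/n)^{n\log2}$. We have shown that
$$\delta_n=(1+o(1))\,n\,(n'/n)^{n\log2}$$
uniformly for all but $O(\eps X)$ integers $n\in(X,2X]$. As $\eps$ is arbitrary, the integers for which the relative error exceeds any given positive number have density zero. A diagonal argument then gives a set of density $1$ along which the relative error tends to $0$. This completes the proof of Theorem \ref{main}.\fin

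\end{document}
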